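# Exact conditions for dominating countably many forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which strictly proper scoring rules leave coherent forecasts undominated when countably many scores are added and expectations are only finitely additive. For forecasts with finite expected total score, the necessary and sufficient condition is that a finite total divergence from the forecasts to a rival stay finite when its arguments are exchanged. A relative version of this condition is exact under additional moment assumptions, and it strictly extends a theorem of Schervish, Seidenfeld and Kadane. We also find the sharp moment assumption for Brier score, and an exact condition for events that needs no moment assumption.

*Key words and phrases.* Coherence, dominance, finitely additive probability, proper scoring rule, Bregman divergence.

## 1. Introduction

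A finite list of coherent forecasts cannot be improved in every state under a sum of strictly proper scores. De Finetti (1974) proved this for Brier score. Predd et al. (2009) and Schervish, Seidenfeld and Kadane (2009) treated general scoring rules for events. For an infinite list the statement can fail. Schervish, Seidenfeld and Kadane (2014a), henceforth SSK, showed that it survives under three assumptions: the expected total score is finite, the expected total absolute error is finite, and the scoring rules satisfy a uniform spread condition. Kelley (2023) gave further sufficient conditions for events.

We replace the condition of SSK by one that is both necessary and sufficient, which we call reversibility. When it holds, truthful forecasting is strictly optimal. When it fails, there are coherent forecasts that score 1 in every state while a rival scores almost 0 in every state. Reversibility shows exactly when the assumption on absolute errors can be dropped. In particular, for Brier score with arbitrary positive weights, only the assumption on the total score is needed, and a finite expectation of its square root is enough. For events, we obtain an exact condition assuming only that the total score is bounded in probability.

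## 2. Earlier results

### 2.1. Dominance

Let $X=(X_1,X_2,\ldots)$ be real-valued random variables on a set $\Omega$ of states. We identify events with their indicators. The forecast for $X_i$ is scored by a loss function $g_i\ge0$. For real sequences $x$ and $q$, put
$$
G(x,q)=\sum_{i=1}^\infty g_i(x_i,q_i)\in[0,\infty],\qquad S_q(\omega)=G(X(\omega),q).
$$

**Definition 1.** A rival $q\ne p$ *weakly dominates* $p$ if $S_q\le S_p$ in every state. It *simply dominates* $p$ if $S_q<S_p$ in every state. It *uniformly dominates* $p$ if, in addition, $S_q+\varepsilon\le S_p$ in every state for some $\varepsilon>0$.

Weak dominance here does not require strict inequality anywhere, so excluding it is the strongest of the three conclusions.

**Definition 2.** A *model* for $p$ is a triple $(\Omega,X,P)$ in which $P$ is a finitely additive expectation and $P(X_i)=p_i$ for all $i$.

Coherent forecasts are those that have a model on the given $\Omega$ and $X$. Appendix A recalls the facts that we use about $P$ and its lower expectation $\underline P$. Whenever we assume that a sum has finite expectation, the assumption includes its finiteness in every state.

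### 2.2. Sufficient conditions

Theorem 1 of SSK states that $p$ is not simply dominated if the rules satisfy the uniform spread condition (Definition 3 below) and
$$
P\Big(\sum_i|X_i-p_i|\Big)<\infty, \tag{1}
$$
$$
P(S_p)<\infty. \tag{2}
$$
Their Example 4 shows that uniform spread cannot simply be deleted.

Kelley (2023) considers events scored by $g_i=a_ig$, where $g$ is a bounded Bregman divergence and the weights are bounded. She proves that incoherent forecasts are weakly dominated. Her results in the opposite direction use further hypotheses, such as countable additivity with finite expected score, or a structural property of the events such as being a partition. Some are proved only for Brier score, and she conjectures that these extend to her whole class. Pruss (2022), Nielsen (2023) and Kelley and Neth (2023) discuss other aspects of scoring on infinite domains, including nonadditive scores and the consequences for arguments for probabilism.

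## 3. Background on strictly proper scoring rules

Following Savage (1971), we use rules of the form
$$
g(x,q)=\int_q^x(x-v)\,d\lambda(v)=\varphi(x)-\varphi(q)-\varphi'(q)(x-q). \tag{3}
$$
Here $\lambda$ has no atoms and is finite and positive on every bounded nondegenerate interval, the integral is oriented, and $\varphi'(b)-\varphi'(a)=\lambda((a,b))$ for $a<b$. This class contains the rules of SSK. It also contains those of Kelley, after extension from $[0,1]$ to the line. Brier score is $(x-q)^2$.

Such a rule is continuous, nonnegative, and zero only when $x=q$. It is convex in $x$, and it increases as $q$ moves away from $x$. With $t=\varphi'(q)-\varphi'(p)$, direct substitution gives
$$
g(x,q)-g(x,p)=g(p,q)-t(x-p). \tag{4}
$$
Hence we have Young's inequality,
$$
t(x-p)\le g(x,p)+g(p,q),\qquad\text{with equality at }x=q. \tag{5}
$$

The next result compares the two orders of the arguments of $g$. All proofs are in Appendix B.

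**Lemma 1.** *Let $x_\theta=p+\theta(x-p)$. Then*

(i) *$g(x_\theta,p)\ge\theta g(x,p)-g(p,x)$ for $0\le\theta\le1$;*

(ii) *$\sum_{m=2}^\infty g(p,x_{1/m})\le g(x,p)$.*

Let $\lambda_i$ and $\varphi_i$ correspond to $g_i$.

**Definition 3 (SSK).** The rules have *uniform spread* if for each $\varepsilon>0$ there is $\delta>0$ with the following property. Whenever $\lambda_i((a,b))>\varepsilon$, the mean of $\lambda_i$ normalized on $(a,b)$ is at least $\delta$ from both $a$ and $b$.

We handle assumptions such as (1) through an *auxiliary loss*. This is a sequence $h$ of convex functions $h_i:\mathbb R\to[0,\infty)$ with $h_i(p_i)=0$. The main cases are $h=0$ and $h=\ell$, where $\ell_i(x)=|x-p_i|$.

**Definition 4.** The rules are *$h$-reversible at $p$* if, for every sequence $q$ and every $\varepsilon>0$,
$$
G(p,q)<\infty\quad\Longrightarrow\quad\sum_i\big[g_i(q_i,p_i)-\varepsilon h_i(q_i)\big]^+<\infty. \tag{6}
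$$
When $h=0$ we say *reversible*. In that case (6) reads
$$
G(p,q)<\infty\quad\Longrightarrow\quad G(q,p)<\infty .
$$

Reversible rules are $h$-reversible for every $h$. Reversibility is a relative of the $\delta_2$ condition for a conjugate Musielak–Orlicz function. Young's inequality and the disjoint blocks in our proofs are standard tools of that subject; see Musielak (1983).

**Lemma 2.** (i) *Suppose there is $K<\infty$ such that $\lambda_i(I)\le K\lambda_i(I')$ for all $i$ and all adjacent bounded intervals $I,I'$ of equal length. Then the rules are reversible at every $p$.*

(ii) *Rules with uniform spread are $\ell$-reversible at every $p$.*

Part (i) is unaffected by multiplying each rule by its own positive weight. It covers Brier score with arbitrary weights, whereas uniform spread forces those weights to be bounded. It also covers densities $a_if_i$ with $1\le f_i\le K$.

Uniform spread does not imply reversibility.

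**Example 1.** Use one rule $g$ for every $i$, with density $1/(v\log^2v)$ on $(0,1/e)$ and density 1 elsewhere. Given $\varepsilon$, there is $\delta$ such that every interval of length $\delta$ has measure at most $\varepsilon/2$. If $\lambda((a,b))>\varepsilon$, then at least half of this mass is farther than $\delta$ from $a$, and likewise for $b$. So uniform spread holds.

For $0<q<1/e$,
$$
g(0,q)=\int_0^q\frac{dv}{\log^2v}\le\frac{q}{\log^2q},\qquad
g(q,0)=\frac{q}{\log(1/q)}-g(0,q).
$$
With $p_i=0$ and $q_i=1/(i+2)$, we get $G(p,q)<\infty$ and $G(q,p)=\infty$.

## 4. Extensions to countably many forecasts

Section 4.1 contains the main theorem. Sections 4.2 and 4.3 weaken the moment assumption for Brier score and for events, respectively.

### 4.1. Dominance for general random variables

Call a model for $p$ *$h$-integrable* if
$$
U=S_p+\sum_ih_i(X_i)
$$
has finite expectation.

**Theorem 1.** *Fix rules $g_i$ of the form (3), forecasts $p$ and an auxiliary loss $h$. The following are equivalent.*

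(1.1) *The rules are $h$-reversible at $p$.*

(1.2) *In every $h$-integrable model for $p$, every sequence $q$ satisfies*
$$
\underline P(S_q-S_p)\ge G(p,q). \tag{7}
$$

(1.3) *There is no $h$-integrable model in which $p$ is weakly dominated.*

(1.4) *There is no $h$-integrable model in which $p$ is uniformly dominated.*

*If these statements fail, then for each $\eta\in(0,1)$ there are a rival $r$ and a model for $p$ on a countable state space such that each $X_i$ takes at most two values, $U$ is bounded, and*
$$
S_p=1\quad\text{and}\quad S_r\le\eta\quad\text{in every state.}
$$

The choices $h=\ell$ and $h=0$, together with Lemma 2, give the following two results.

**Corollary 1.** *The forecasts $p$ avoid weak dominance in every model satisfying (1) and (2) if and only if the rules are $\ell$-reversible at $p$. This holds under uniform spread, and it also holds for some rules without uniform spread.*

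**Corollary 2.** *The forecasts $p$ avoid weak dominance in every model satisfying (2) if and only if the rules are reversible at $p$.*

Corollary 1 contains Theorem 1 of SSK and identifies the weakest condition on the rules that can replace uniform spread. Corollary 2 removes both (1) and uniform spread for all the rules in Lemma 2(i). By Example 1, however, (1) cannot be removed from the theorem of SSK as stated, even when a single rule scores every forecast.

### 4.2. Dominance under Brier score

For Brier score, assumption (2) can itself be weakened, and the threshold is the square root.

**Theorem 2.** (2.1) *Let $g_i(x,q)=a_i(x-q)^2$ with arbitrary $a_i>0$. In every model with $P(\sqrt{S_p})<\infty$, inequality (7) holds for all $q$. Hence $p$ is not weakly dominated.*

(2.2) *Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\liminf_{u\to\infty}f(u)/\sqrt u=0$. For unweighted Brier score, there is a countably additive model in which $S_p$ is finite in every state, $P[f(S_p)]<\infty$, and $p$ is uniformly dominated.*

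### 4.3. Dominance for events

In this subsection the $X_i$ are events, all forecasts lie in $[0,1]$, and $S_p$ may be infinite in some states. An *event model* for $p$ has a finitely additive probability $P$ on the subsets of $\Omega$, with $P(X_i)=p_i$. It is *tight* if
$$
\lim_{u\to\infty}P(S_p\le u)=1 .
$$
By Markov's inequality, this is weaker than a finite expectation for any unbounded nondecreasing nonnegative function of $S_p$.

**Definition 5.** The rules are *stable at $p$* if the following holds for all $z\in\{0,1\}^{\mathbb N}$ and $q\in[0,1]^{\mathbb N}$ with $G(z,p)+G(z,q)<\infty$. With $w_i=g_i(1-z_i,p_i)$,
$$
\sum_{i:\,w_i\le u}\big[(1-\varepsilon)w_i-g_i(1-z_i,q_i)\big]^+<\infty
\qquad\text{for all }\varepsilon,u>0. \tag{8}
$$

The $i$th term is positive when the rival saves more than a fraction $\varepsilon$ of the score at the outcome opposite to $z_i$.

**Theorem 3.** *Suppose that $p$ has at least one tight event model. The following are equivalent.*

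(3.1) *The rules are stable at $p$.*

(3.2) *There is no tight event model in which $p$ is weakly dominated.*

(3.3) *There is no tight event model in which $p$ is uniformly dominated.*

**Corollary 3.** *Let $g_i=a_ig$, with $g$ of the form (3) and arbitrary $a_i>0$. Then $p$ is not weakly dominated in any tight event model.*

Corollary 3 covers Kelley's whole class of scores and also allows unbounded weights. It requires no countable additivity, no finite moment and no structure on the events. For a partition with bounded weights, $S_p$ is bounded, so that case is included.

Stability can fail when the rules vary with $i$. For instance, take $p_i=z_i=0$ and $q_i=1$, and concentrate $\lambda_i$ near 0 so that $g_i(1,0)=1$ and $g_i(0,1)\le2^{-i}$. The next example shows that tightness cannot be relaxed by any positive amount of probability.

**Example 2.** Let $\Omega=\{0,1,2,\ldots\}$ and $0<\beta<1$. Let $P(\{0\})=1-\beta$ and $P(\{n\})=0$ for $n\ge1$. Forecast the events $X_0=\{1,2,\ldots\}$ and $X_i=\{i\}$ for $i\ge1$, scoring $X_i$ by $2^i$ times Brier score. Then $p=(\beta,0,0,\ldots)$, and
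$$
S_p(0)=\beta^2,\qquad S_p(n)=(1-\beta)^2+2^n\quad(n\ge1).
$$
Thus $S_p$ is finite everywhere and $P(S_p\le u)\to1-\beta$. The rival $q_i=\beta2^{-i-1}$, $i\ge0$, has $S_q=S_p-\beta^2/2$ in every state.

Under countable additivity, no condition on the rules is needed.

**Theorem 4.** *Let $P$ be countably additive on a $\sigma$-field containing the events $X_i$. Let $p_i=P(X_i)$, and let the $g_i$ be arbitrary rules of the form (3).*

(4.1) *If $S_p$ is finite in at least one state, then $p$ is not simply dominated.*

(4.2) *If $P(S_p<\infty)=1$, then $p$ is not weakly dominated.*

If every state belongs to only finitely many of the events, then finiteness of $S_p$ in one state implies finiteness in all, and (4.2) applies. Theorem 4 thus gives the kind of extension beyond Brier score that Kelley conjectured, for countably additive forecasts whose score is somewhere finite. We make no claim about the other results covered by her conjecture.

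## 5. Incentive compatible elicitation of countably many forecasts

A total score is *proper at $p$* in a model if reporting $p$ minimizes its expectation. It is *strictly proper at $p$* if $p$ is the only minimizer. Here a rival's expected score means $\underline P(S_q)$, which is a lower bound for every coherent assessment of $S_q$.

**Corollary 4.** *Suppose that $P(S_p)$ is defined in the models considered. The total score is proper at $p$ in all $h$-integrable models if and only if the rules are $h$-reversible at $p$. In that case it is strictly proper, and reporting $q$ raises the expected score by at least $G(p,q)$.*

Over this class of models, therefore, propriety, strict propriety and freedom from dominance are the same requirement.

## 6. Summary

For forecasts with finite expected total score, reversibility decides whether coherence rules out dominance. Its relative form does the same under any additional convex moment assumption of the kind in Section 3, including that of SSK. For Brier score, the square root of the total score is the critical moment. For events, tightness can replace moments, and the exact condition is then stability, which every weighted version of a single rule satisfies.

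These results concern unconditional forecasts and finite-valued rules. They do not cover logarithmic score, and they leave unchanged the results of SSK on conditional forecasts and conglomerability.

## Appendix A: Finitely additive expectations

A *finitely additive expectation* is a monotone linear functional $P:\mathcal L\to\mathbb R$ with $P(1)=1$, where $\mathcal L$ is a linear space of real functions on $\Omega$ containing the constants. Coherent finite previsions extend to such a functional on their linear span; see Schervish, Seidenfeld and Kadane (2014b). In a model, $\mathcal L$ contains the $X_i$ and any variable whose expectation is assumed finite.

For $Z:\Omega\to(-\infty,\infty]$, define
$$
\underline P(Z)=\sup\{P(L):L\in\mathcal L,\ L\le Z\}.
$$
This equals $P(Z)$ when $Z\in\mathcal L$, and it is nonpositive when $Z\le0$. Since $G(p,q)>0$ for $q\ne p$, inequality (7) excludes weak dominance.

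A finitely additive probability on a field extends to all subsets, so the domain assumed in an event model is no restriction. We write $\lim_{\mathcal U}$ for the limit along a fixed nonprincipal ultrafilter on $\mathbb N$. This is a finitely additive expectation on bounded sequences that gives probability 0 to finite sets.

## Appendix B: Proofs of results

For given $p$ and $q$, we write
$$
d_i=g_i(p_i,q_i),\qquad t_i=\varphi_i'(q_i)-\varphi_i'(p_i).
$$

### B.1. Proof of Lemma 1

(i) Let $t=\varphi'(x)-\varphi'(p)$. The equality case of (5) gives $t(x-p)\ge g(x,p)$. Applying (5) at the outcome $x_\theta$, with rival $x$, gives
$$
g(x_\theta,p)\ge\theta t(x-p)-g(p,x)\ge\theta g(x,p)-g(p,x).
$$

(ii) Fix $m\ge1$. Put $q=x_{1/(m+1)}$ and $t=\varphi'(q)-\varphi'(p)$. Applying (5) at the outcomes $q$ and $x_{1/m}$ gives
$$
(m+1)[g(q,p)+g(p,q)]=t(x-p)\le m[g(x_{1/m},p)+g(p,q)].
$$
Hence
$$
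g(p,x_{1/(m+1)})\le m\,g(x_{1/m},p)-(m+1)\,g(x_{1/(m+1)},p).
$$
Sum over $m\ge1$. The right side telescopes, and its partial sums are at most $g(x,p)$. ∎

### B.2. Proof of Lemma 2

(i) Suppose $q_i>p_i$, the other case being symmetric, and let $c$ be their midpoint. Then
$$
g_i(q_i,p_i)\le(q_i-p_i)\lambda_i((p_i,q_i))\le(K+1)(q_i-p_i)\lambda_i((c,q_i))\le2(K+1)d_i .
$$
Now sum over $i$.

(ii) Suppose $\sum_id_i<\infty$. Fix $\varepsilon>0$ and the corresponding $\delta$. The number $d_i$ is the integral of $|v-p_i|$ with respect to $\lambda_i$ over the interval between $p_i$ and $q_i$, which has measure $|t_i|$. So $|t_i|>\varepsilon$ implies $d_i\ge\varepsilon\delta$, and this happens for only finitely many $i$. For every other $i$, (5) gives $g_i(q_i,p_i)\le\varepsilon|q_i-p_i|$. Thus only finitely many terms in (6) are nonzero. ∎

### B.3. Proofs of Theorem 1 and Corollaries 1, 2 and 4

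As in SSK, we separate finitely many forecasts from a tail. The following bound on the tail is the main step. Put $\psi_i(x)=g_i(x,p_i)+h_i(x)$, a nonnegative convex function that vanishes at $p_i$.

**Lemma 3.** *Suppose that the rules are $h$-reversible at $p$ and that $G(p,q)<\infty$. For every $\varepsilon>0$ and all sufficiently large $k$,*
$$
\sum_{i>k}[t_i(x_i-p_i)]^+\le\varepsilon\Big[1+\sum_i\psi_i(x_i)\Big]\qquad\text{for all }x\in\mathbb R^{\mathbb N}. \tag{9}
$$

*Proof.* The left side is nonincreasing in $k$. So if the lemma is false, there is $\varepsilon>0$ for which (9) fails at every $k$. For each $k$ we can then find a finite set $B\subset\{k+1,k+2,\ldots\}$ and numbers $x_i$ with
$$
T:=\sum_{i\in B}t_i(x_i-p_i)>\varepsilon\Big[1+\sum_{i\in B}\psi_i(x_i)\Big].
$$
Multiply each $x_i-p_i$ by $\varepsilon/T<1$. The linear sum becomes $\varepsilon$, and by convexity the sum of the $\psi_i$ becomes at most 1. Repeating this with increasing $k$, we obtain disjoint finite sets $B_1,B_2,\ldots$ and a single sequence $x$ such that
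$$
\sum_{i\in B_n}t_i(x_i-p_i)=\varepsilon,\qquad\sum_{i\in B_n}\psi_i(x_i)\le1\qquad\text{for all }n. \tag{10}
$$
Since $\sum_id_i<\infty$, the numbers $D_n=\sum_{i\in B_n}d_i$ tend to 0.

For $m\ge2$, define
$$
K_{n,m}=\sum_{i\in B_n}g_i\Big(p_i,\ p_i+\frac{x_i-p_i}{m}\Big).
$$
Lemma 1(ii) and (10) give $\sum_{m\ge2}K_{n,m}\le1$ for every $n$. By a diagonal argument, there is a subsequence of $n$ along which $K_{n,m}$ converges to a limit $\kappa_m$ for every $m$. Fatou's lemma gives $\sum_m\kappa_m\le1$. We can therefore choose $n_2<n_3<\cdots$ with
$$
K_{n_m,m}\le\kappa_m+2^{-m},\qquad D_{n_m}\le\frac{\varepsilon}{2m}.
$$

Set $r_i=p_i+(x_i-p_i)/m$ for $i\in B_{n_m}$, and set $r_i=p_i$ for all remaining $i$. Then
$$
G(p,r)=\sum_{m\ge2}K_{n_m,m}<\infty.
$$
On the other hand, (5) and (10) give
$$
\sum_{i\in B_{n_m}}g_i(r_i,p_i)\ge\frac{\varepsilon}{m}-D_{n_m}\ge\frac{\varepsilon}{2m},
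$$
while convexity and (10) give $\sum_{i\in B_{n_m}}h_i(r_i)\le1/m$. Consequently,
$$
\sum_i\Big[g_i(r_i,p_i)-\frac\varepsilon4h_i(r_i)\Big]^+\ge\sum_{m\ge2}\frac{\varepsilon}{4m}=\infty .
$$
This contradicts $h$-reversibility. ∎

*(1.1) implies (1.2).* Fix an $h$-integrable model and a sequence $q$. By (4),
$$
L_k:=\sum_{i\le k}[g_i(X_i,q_i)-g_i(X_i,p_i)]=\sum_{i\le k}[d_i-t_i(X_i-p_i)].
$$
So $L_k\in\mathcal L$ and $P(L_k)=\sum_{i\le k}d_i$.

If $G(p,q)=\infty$, use $S_q-S_p\ge L_k-U$, which holds because scores are nonnegative. Letting $k\to\infty$ gives $\underline P(S_q-S_p)=\infty$.

If $G(p,q)<\infty$, fix $\varepsilon>0$. By (4) and Lemma 3, for all large $k$,
$$
S_q-S_p\ge L_k-\varepsilon(1+U)\quad\text{in every state.}
$$
Therefore $\underline P(S_q-S_p)\ge\sum_{i\le k}d_i-\varepsilon[1+P(U)]$. Let $k\to\infty$ and then $\varepsilon\to0$.

*(1.2) implies (1.3), and (1.3) implies (1.4).* The first implication was noted in Appendix A. The second follows from Definition 1.

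*Failure of (1.1) gives the final assertion, and hence failure of (1.4).* Choose $q$ and $\varepsilon$ violating (6). Let $J$ be the set of indices at which the summand in (6) is positive. Then
$$
\sum_{i\in J}g_i(q_i,p_i)=\infty,\qquad h_i(q_i)\le g_i(q_i,p_i)/\varepsilon\quad(i\in J).
$$
After deleting finitely many elements of $J$, we may assume that $\sum_{i\in J}d_i\le\eta$. Partition $J$ into finite sets $B_1,B_2,\ldots$ with
$$
F_n:=\sum_{i\in B_n}g_i(q_i,p_i)\ge1.
$$
By continuity, there is $\theta_n\in(0,1]$ such that the points $r_i=p_i+\theta_n(q_i-p_i)$, $i\in B_n$, satisfy
$$
\sum_{i\in B_n}g_i(r_i,p_i)=1.
$$
Lemma 1(i) gives $\theta_nF_n\le1+\eta\le2$. By convexity,
$$
\sum_{i\in B_n}h_i(r_i)\le\theta_nF_n/\varepsilon\le2/\varepsilon.
$$
Put $r_i=p_i$ for $i\notin J$.

Take $\Omega=\mathbb N$ and $P=\lim_{\mathcal U}$. (Such a probability on a countable partition also underlies Example 4 of SSK.) Define $X_i(n)=r_i$ if $i\in B_n$, and $X_i(n)=p_i$ otherwise. Each $X_i$ differs from $p_i$ in at most one state, so $P(X_i)=p_i$. Moreover, $S_p=1$ and $U\le1+2/\varepsilon$. Since $r_i$ lies between $p_i$ and $q_i$,
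$$
S_r(n)=\sum_{i\in J\setminus B_n}g_i(p_i,r_i)\le\sum_{i\in J}d_i\le\eta .
$$
This proves Theorem 1.

Corollaries 1 and 2 are the cases $h=\ell$ and $h=0$. The last sentence of Corollary 1 follows from Lemma 2, with Brier score under unbounded weights as the example without uniform spread. For Corollary 4, inequality (7) gives $\underline P(S_q)\ge P(S_p)+G(p,q)$ when the rules are $h$-reversible. Otherwise, the model just constructed has $P(S_r)\le\eta<1=P(S_p)$. ∎

### B.4. Proof of Theorem 2

(2.1) If $G(p,q)=\infty$, the triangle inequality in the weighted $\ell^2$ space gives $S_q=\infty$ in every state, and (7) holds. Otherwise, define $L_k$ as in B.3. Here $t_i=2a_i(q_i-p_i)$ and $d_i=a_i(q_i-p_i)^2$. By (4) and the Cauchy–Schwarz inequality,
$$
S_q-S_p\ge L_k-2\Big(\sum_{i>k}d_i\Big)^{1/2}\sqrt{S_p}.
$$
Take the expectation of the right side and let $k\to\infty$.

(2.2) We adapt the classical doubling strategy. Put $T_1=1$. For $n\ge2$, choose $v_n$ so that $f(v_n)\le4^{-n}\sqrt{v_n}$, and so large that
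$$
T_n:=2^{n+1}/\sqrt{v_n}\le T_{n-1}/2.
$$
On $\Omega=\mathbb N$, let $P$ be the countably additive expectation with $P(\{n\})=T_n-T_{n+1}$. Define
$$
Z_i(n)=\frac{\mathbf 1\{n\ge i\}}{T_i},\qquad X_i=2^i(Z_i-Z_{i+1}).
$$
Each $Z_i$ has expectation 1, so $p_i=0$. Also, $X_i(n)=0$ for $i>n$, and $|X_i(n)|\le2^i/T_n$ for $i\le n$. Hence $S_p$ is finite everywhere, and $S_p(n)\le4^{n+1}/T_n^2=v_n$ for $n\ge2$. It follows that
$$
P[f(S_p)]\le f(S_p(1))+\sum_{n\ge2}T_nf(v_n)\le f(S_p(1))+\sum_{n\ge2}2^{1-n}<\infty .
$$
For $q_i=2^{-i}$, the sum $\sum_iq_iX_i$ telescopes to $Z_1=1$. Thus $S_q-S_p=\sum_iq_i^2-2=-5/3$ in every state. ∎

### B.5. Proofs of Theorems 3 and 4 and Corollary 3

Suppose that $z\in\{0,1\}^{\mathbb N}$ and $G(z,p)+G(z,q)<\infty$. With $w_i$ as in Definition 5, put
$$
N_i=|X_i-z_i|,\qquad b_i=g_i(z_i,q_i)-g_i(z_i,p_i),\qquad s_i=b_i+w_i-g_i(1-z_i,q_i).
$$
Then $\sum_i|b_i|<\infty$. Checking the two possible values of $X_i$ gives
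$$
g_i(X_i,q_i)-g_i(X_i,p_i)=b_i-s_iN_i. \tag{11}
$$
Taking expectations and using (4), we get $b_i-s_iP(N_i)=d_i\ge0$. Hence
$$
s_i^+P(N_i)\le|b_i|. \tag{12}
$$

In any state where $S_q<\infty$ and $S_q\le S_p$, we claim that for every $k$,
$$
\sum_{i\le k}(b_i-s_iN_i)\le\sum_{i>k}|b_i|+\sum_{i>k}s_i^+N_i. \tag{13}
$$
This is trivial if the last sum is infinite. If that sum is finite, (11) shows that $S_p<\infty$, and (13) follows by summing (11) and using $S_q-S_p\le0$.

*Proof of Theorem 4.* The argument uses the nonnegativity of indicators to exchange a sum and an expectation, in the spirit of Kelley's treatment of Brier score. Suppose that $q$ dominates $p$ in the sense excluded by (4.1) or (4.2). Choose $\omega_0$ with $S_p(\omega_0)<\infty$, and let $z=X(\omega_0)$. Then $G(z,p)+G(z,q)<\infty$.

Under (4.1), simple dominance makes $S_q$ finite everywhere. Under (4.2), $S_q$ is finite almost surely. In both cases (13) holds almost surely. Monotone convergence and (12) yield
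$$
\sum_{i\le k}d_i\le2\sum_{i>k}|b_i|. \tag{14}
$$
Letting $k\to\infty$ gives $G(p,q)=0$. So $q=p$, a contradiction. ∎

*Proof of Theorem 3. (3.1) implies (3.2).* Suppose that $q$ weakly dominates $p$ in a tight model. Tightness provides a state $\omega_0$ with $S_p(\omega_0)<\infty$. Again let $z=X(\omega_0)$.

Fix $u>0$ large enough that $E_u=\{S_p\le u\}$ is nonempty. On $E_u$ we have $\sum_iw_iN_i\le u$. In particular, $N_i=0$ on $E_u$ whenever $w_i>u$. For every $\varepsilon>0$,
$$
s_i^+\le|b_i|+\varepsilon w_i+[(1-\varepsilon)w_i-g_i(1-z_i,q_i)]^+ .
$$
By (8), the quantity
$$
R_j=\sup_{\omega\in E_u}\sum_{i>j}s_i^+N_i(\omega)
$$
therefore satisfies $\limsup_jR_j\le\varepsilon u$. Since $\varepsilon$ is arbitrary, $R_j\to0$.

Inequality (13) holds on $E_u$. Split its last sum at $j>k$, bound the part beyond $j$ by $R_j$, and multiply by $E_u$. Only simple functions remain, so we may take expectations. By (12),
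$$
P\Big[E_u\sum_{i\le k}(b_i-s_iN_i)\Big]\le2\sum_{i>k}|b_i|+R_j .
$$
Let $j\to\infty$ and then $u\to\infty$. The finite sum on the left is bounded and $P(E_u)\to1$, so we obtain (14). As before, this forces $q=p$.

*(3.2) implies (3.3).* This follows from Definition 1.

*(3.3) implies (3.1).* Suppose that (8) fails for some $z,q,\varepsilon,u$. Let
$$
J=\{i:\ w_i\le u,\ \ g_i(1-z_i,q_i)<(1-\varepsilon)w_i\}.
$$
Then $\sum_{i\in J}w_i=\infty$. For $i\in J$, the forecast $q_i$ is closer than $p_i$ to $1-z_i$, so it is farther from $z_i$. Hence $b_i\ge0$ and $s_i\ge\varepsilon w_i$.

Choose disjoint finite sets $B_n\subset J$ with $u\le\sum_{i\in B_n}w_i\le2u$. Start them far enough out that their union $B$ satisfies $\sum_{i\in B}b_i\le\varepsilon u/2$. Let $r_i=q_i$ for $i\in B$, and $r_i=p_i$ otherwise.

Take a tight event model $(\Omega,X,P)$ for $p$. The set where $S_p=\infty$ has probability 0, so we may delete it. On $\Omega\times\mathbb N$, define
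$$
X_i'(\omega,n)=\begin{cases}1-z_i,&i\in B_n,\\ X_i(\omega),&i\notin B_n,\end{cases}
\qquad
P'(A)=\lim_{\mathcal U}P\{\omega:(\omega,n)\in A\}.
$$
Each $i$ belongs to at most one $B_n$, so $P'(X_i')=p_i$. The new total score satisfies $S_p'(\omega,n)\le S_p(\omega)+2u$. It is therefore finite everywhere, and the new model is tight. By (11), in every state $(\omega,n)$,
$$
S_r'-S_p'\le\sum_{i\in B}b_i-\sum_{i\in B_n}s_i\le-\frac{\varepsilon u}{2}.
$$
So $r$ uniformly dominates $p$. ∎

*Proof of Corollary 3.* We verify stability. Fix $z$, $q$ and $\varepsilon$ as in Definition 5. Since $g$ is continuous and $g(1-y,y)>0$ for $y\in\{0,1\}$, there is $\delta\in(0,1)$ such that
$$
g(1-z_i,q_i)\ge(1-\varepsilon)g(1-z_i,p_i)
$$
whenever $p_i$ and $q_i$ are both within $\delta$ of $z_i$. These indices contribute nothing to (8).

Every other index satisfies
$$
g_i(z_i,p_i)+g_i(z_i,q_i)\ge a_i\min\{g(0,\delta),\,g(1,1-\delta)\}.
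$$
Because $G(z,p)+G(z,q)<\infty$, the weights of these indices have a finite sum. Each of their terms in (8) is at most $w_i\le a_i\max\{g(0,1),g(1,0)\}$. Thus (8) holds, and Theorem 3 applies. ∎
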